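\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}

\title{Small minor-free graphs have lighter spanners:\\ tight bounds in $n$, $h$ and $\eps$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borradaile and Le reduced the existence of light $(1+\eps)$-spanners in $H$-minor-free graphs to the case of bounded treewidth. The worst-case lightness is now known to be about $1/\eps^2$, but only graphs of size exponential in $1/\eps$ attain it. For smaller graphs, the best bound has been the $O_H(\eps^{-1}\log n)$ of Grigni and Sissokho. We show that the greedy spanner of a $K_h$-minor-free graph on $n\ge1/\eps$ vertices has lightness
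\[
O\left(\frac{h^2}{\eps}\cdot\min\left\{\frac{\log n}{\log(1/\eps)},\ \frac1\eps\right\}\right).
\]
For each fixed $h\ge6$ this is optimal for all $n$ and $\eps$. When $\eps\le h^{-h}$ and $\eps^{-2}\le n\le(1/\eps)^{1/(h^4\eps)}$, it is optimal in all three parameters, up to an absolute constant. The extremal graphs have treewidth at most $h-2$.
\end{abstract}

\section{Introduction}

A \emph{$(1+\eps)$-spanner} of an edge-weighted graph $G$ is a spanning subgraph in which no distance grows by more than a factor $1+\eps$. Its \emph{lightness} is its weight divided by the weight of a minimum spanning tree of $G$.\footnote{Weighted graphs are finite, simple and connected, and have positive weights. Logarithms are to base 2. Implied constants are absolute unless a subscript says otherwise.} We study the \emph{greedy} spanner, which scans the edges by nondecreasing weight and keeps $uv$ when the current distance from $u$ to $v$ exceeds $(1+\eps)w(uv)$.

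For planar graphs its lightness is $O(1/\eps)$, by Alth\"ofer et al.~\cite{ADDJS}. For $K_h$-minor-free graphs on $n$ vertices, Grigni and Sissokho~\cite{GS} proved the bound $O(h\sqrt{\log h}\,\log n/\eps)$. It was conjectured that a bound independent of $n$ exists (see Grigni and Hung~\cite{GH}). Borradaile and Le~\cite{BL} reduced the conjecture to graphs of bounded treewidth, and Borradaile, Le and Wulff-Nilsen~\cite{BLW} proved it. Le and Solomon~\cite{LS} then obtained lightness $O(h/\eps+1/\eps^2)$ up to factors polylogarithmic in $h$ and $1/\eps$, and a lower bound of $\Omega(h/\eps+1/\eps^2)$ for $h\ge6$.

That lower bound uses $(1/\eps)^{\Theta(1/\eps)}$ vertices. For fixed $h$ and $n\le 2^{1/\eps}$, none of the later upper bounds improves on Grigni and Sissokho. In this paper we determine how the lightness depends on $n$. Throughout, $h\ge 3$, $0<\eps\le1/2$, $n\ge1/\eps$, and
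\[
\lambda=\log(1/\eps),\qquad \ell=\frac{\log n}{\log(1/\eps)}.
\]
An $H$-minor-free graph is $K_{|H|}$-minor-free, so it is enough to exclude cliques. In Section~\ref{sec:upper} we prove:

\begin{theorem}\label{thm:upper}
The greedy $(1+\eps)$-spanner of a $K_h$-minor-free graph on at most $n$ vertices has lightness $O\bigl(\frac{h^2}{\eps}\min\{\ell,\frac1\eps\}\bigr)$.
\end{theorem}

The first term of the minimum is our main contribution. For fixed $h$ it improves the Grigni--Sissokho bound by a factor $\log(1/\eps)$. In particular, minor-free graphs of size polynomial in $1/\eps$ have lightness $O_h(1/\eps)$, as planar graphs do. The second term makes the theorem cover every $n$; its dependence on $h$ is weaker than in~\cite{LS}. Together the two terms give lightness $O_h(\eps^{-1}\log n/\log\log n)$.

In Section~\ref{sec:lower} we prove matching lower bounds. Graphs of treewidth at most $h-2$ are $K_h$-minor-free.

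\begin{theorem}\label{thm:lower}
Let $h\ge6$. There are weighted graphs of treewidth at most $h-2$, on at most $n$ vertices, all of whose $(1+\eps)$-spanners have lightness
\begin{enumerate}
\item[(a)] $\Omega\bigl(\frac1\eps\min\{\ell,\frac1\eps\}\bigr)$;
\item[(b)] $\Omega\bigl(\frac1\eps\min\{h^2\ell,\ \frac{h\log n}{\log h},\ \frac1{h^2\eps}\}\bigr)$, provided that $\eps\le h^{-10}$ and $\ell\ge2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For $h\ge6$, the worst-case optimal lightness of $K_h$-minor-free graphs on at most $n$ vertices is $\Theta_h\bigl(\frac1\eps\min\{\ell,\frac1\eps\}\bigr)$. If $\eps\le h^{-h}$ and $2\le\ell\le1/(h^4\eps)$, it is
\[
\Theta\left(\frac{h^2\log n}{\eps\log(1/\eps)}\right).
\]
\end{corollary}

In the latter range the reduction of~\cite{BL} holds in a lossless form: up to an absolute constant, $K_h$-minor-free graphs are no worse than graphs of treewidth $h-2$ of the same size.

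Counting the edges of one weight scale in a graph of clusters, and paying for them by a drop in a potential, are ideas from~\cite{CW,BLW,LS}. Our new step pays for $\Theta(\log(1/\eps))$ consecutive scales at once. It shows that a typical short piece of the spanning tree meets edges of only $O(h)$ of these scales. Theorem~\ref{thm:lower}(a) is a variant of the recursive construction of Le and Solomon, stopped at an arbitrary depth. Theorem~\ref{thm:lower}(b) needs a different construction, in which many scales overlap.

\section{Tools for analyzing greedy spanners}

Let $S$ be the greedy spanner of a $K_h$-minor-free graph $G$. It contains a minimum spanning tree $T$ of $G$; put $W=w(T)$. A \emph{detour} for an edge $e$ is a walk between its endpoints that avoids $e$. As shown in~\cite{ADDJS}, every detour $P$ in $S$ for an edge $e$ of $S$ satisfies
\begin{equation}\label{eq:greedy}
w(P)\ge(1+\eps)w(e).
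\end{equation}
Indeed, the last edge $f$ added to a cycle is a heaviest one, and the cycle weighs more than $(2+\eps)w(f)$. In particular, each edge of $S$ is a shortest path of $S$.

\subsection{Sparsity}

By Kostochka~\cite{Kos} and Thomason~\cite{Tho}, a simple $K_h$-minor-free graph on $N$ vertices has at most $\sigma N$ edges, where $\sigma=O(h\sqrt{\log h})$. Norin and Postle~\cite{NP} proved that a bipartite $K_h$-minor-free graph with sides of sizes $a$ and $b$ has at most $Ch\sqrt{\log h}\sqrt{ab}+(h-2)(a+b)$ edges, for an absolute constant $C$. We use two consequences, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:sparse}
Let $Q$ be a set of $q$ vertices in a simple $K_h$-minor-free graph on $N$ vertices.
\begin{enumerate}
\item[(i)] If $Q$ is a vertex cover, the graph has $O(hN+hq\log h)$ edges.
\item[(ii)] At most $\sigma q$ vertices outside $Q$ have $h$ or more neighbors in $Q$.
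\end{enumerate}
\end{lemma}

\subsection{Skeletons and chords}\label{sec:chords}

We regard each edge $e$ of $S$ as a line segment of length $w(e)$. For a finite union $A$ of points and subsegments, $w(A)$ denotes its total length. The following standard facts are also proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:tree}
Let $A$ be a connected subset of a finite metric tree, and let $r>0$.
\begin{enumerate}
\item[(i)] If $w(A)\ge r/2$, then $A$ can be partitioned into connected sets, each of diameter at most $2r$ and length at least $r/2$.
\item[(ii)] One can delete at most $w(A)/r$ points of $A$ so that each remaining component has length at most $r$.
\end{enumerate}
\end{lemma}

Let $S_\rho$ consist of $T$ and the edges of $S$ of weight at most $\rho$. A \emph{$\rho$-skeleton} is a closed tree $Y\subseteq S_\rho$ such that every vertex of $S$ is within distance $\rho$ of $Y$ in $S_\rho$. It may contain parts of edges, or be a single point. Let $\tau(\rho)$ be the infimum of $w(Y)$ over all $\rho$-skeletons. The function $\tau$ is nonincreasing, and $\tau\le W$ because $T$ is always a skeleton.

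The \emph{window} at $L>0$ is the set $F$ of edges $e\in S\setminus T$ with $L<w(e)\le L/\sqrt\eps$. We call these edges \emph{chords}. Put $\rho=\eps L/8$ and fix a $\rho$-skeleton $Y$. A shortest-path forest of $S_\rho$ rooted at $Y$ joins every vertex to a point of $Y$, its \emph{anchor}, by a path of length at most $\rho$. The \emph{ends} $u_e,v_e\in Y$ of a chord $e$ are the anchors of its endpoints.

No chord lies in $S_\rho$, and $4\rho=\eps L/2$. So for distinct chords $e,f$, with their ends labeled in either order, (\ref{eq:greedy}) gives
\begin{align}
d_Y(u_e,v_e)&\ge(1+\eps/2)\,w(e),\label{eq:one}\\
d_Y(u_e,u_f)+d_Y(v_e,v_f)&\ge(1+\eps/2)\,w(e)-w(f).\label{eq:two}
\end{align}
Given disjoint connected subsets of $Y$, join two of them when some chord has an end in each. \emph{The resulting graph is $K_h$-minor-free.} Apart from isolated vertices, it is a minor of $S$: contract each set together with the trees of the forest rooted in it.

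Finally, let $Z$ be the set of points of $Y$ within distance $L$, in $Y$, of an end of a chord.

\section{The greedy spanner of a small minor-free graph is lighter}\label{sec:upper}

We first show that a whole window weighs $O(h^2/\eps)$ times $w(Z)$. Only $O(\ell)$ windows matter, which gives the first bound of Theorem~\ref{thm:upper}. We then show that the chords of a window can be used to shorten the skeleton by $\Omega(\eps\,w(Z))$, which gives the second. We keep the notation of Section~\ref{sec:chords}.

\subsection{Paying for one window}

\begin{lemma}\label{lem:window}
$w(F)=O(h^2\,w(Z)/\eps)$.
\end{lemma}

The proof occupies this subsection. Assume $F\ne\emptyset$, so that $w(Y)>L$ by (\ref{eq:one}). A chord has \emph{scale} $i$ if its weight lies in $(2^iL,2^{i+1}L]$. Let $F_i$ be the set of chords of scale $i$. Since $0\le i<\lambda/2$, there are at most $\lambda$ scales. At the cost of a factor 4, we assume that all scales are congruent modulo 4.

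\paragraph{Regions, pieces and clusters.}
Apply Lemma~\ref{lem:tree}(i) to $Y$ with $r=L/16$. The parts that contain an end of a chord are called \emph{regions}. They have diameter at most $L/8$ and lie in $Z$, so their number $t$ is at most $32w(Z)/L$.

Apply Lemma~\ref{lem:tree}(ii) to each region with $r=\sqrt\eps L$, and call the deleted points \emph{cut points}. Their number $p$ is at most $w(Z)/(\sqrt\eps L)$. A \emph{piece} is a cut point or one of the remaining components. Every piece has length at most $\sqrt\eps L$.

For each scale $i$, apply Lemma~\ref{lem:tree}(i) to each region with $r_i=\eps2^iL/16$. The parts that contain an end of a chord of $F_i$ are the \emph{$i$-clusters}; let $N_i$ be their number. By (\ref{eq:one}), no chord has both ends in one cluster. Two chords of $F_i$ cannot join the same pair of $i$-clusters, since (\ref{eq:two}), with $e$ the heavier chord, would give $4r_i\ge\eps w(e)/2>8r_i$. Thus $F_i$ forms a simple $K_h$-minor-free graph $\Gamma_i$ on the $i$-clusters. Moreover,
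\begin{equation}\label{eq:sum}
\eps\,w(F)\le32\sum_i r_i|F_i|.
\end{equation}

Since $|F_i|\le\sigma N_i\le2\sigma w(Z)/r_i$, the right side is at most $64\sigma\lambda\,w(Z)$. This proves the lemma when $\lambda\le h^{2/3}$. From now on we assume $\lambda>h^{2/3}$.

\paragraph{Stars and spiders.}
Put $m=\lceil\sqrt{2h}\,\rceil$. A piece is \emph{active at $i$} if it contains an end of a chord of scale $i$. It is \emph{rich at $i$} if it is active at $m$ or more scales smaller than $i$. We consider two configurations.
\begin{itemize}
\item A \emph{star} is a piece $a$ with $2h$ incident chords of distinct scales. Its \emph{body} is $\{a\}$. Its \emph{feet} are the pieces at the other ends of the chords.
\item A \emph{spider} is a piece $a$ joined to pieces $b_1,\dots,b_m$ by chords of distinct scales $i_1,\dots,i_m$, where each $b_k$ has $m$ further chords of distinct scales smaller than $i_k$. Its body is $\{a,b_1,\dots,b_m\}$. Its feet are the pieces at the other ends of these $m^2\ge2h$ further chords.
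\end{itemize}

\begin{claim}\label{clm:distinct}
The body pieces and feet of a configuration lie in pairwise distinct regions.
\end{claim}
\begin{proof}
Fix a point in each region, and measure distances between regions as distances in $S$ between these points. A chord is a shortest path, and each of its endpoints is within $\rho+L/8\le3L/16$ of the fixed point of the corresponding region. Hence two regions joined by a chord of scale $i$ are at distance between $2^iL/2$ and $3\cdot2^iL$. These ranges exclude 0 and are disjoint for distinct scales. This settles stars. It also shows that, in a spider, $b_k$ and its feet lie in distinct regions.

The further chords at $b_k$ have scale at most $i_k-4$. So the regions of $b_k$ and of its feet are at distance strictly between $2^{i_k}L/4$ and $4\cdot2^{i_k}L$ from the region of $a$. These ranges also exclude 0 and are disjoint for distinct $k$.
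\end{proof}

Take a maximal family of configurations with pairwise disjoint bodies. Let $X$ be the union of the pieces in these bodies.

\begin{claim}\label{clm:X}
$\lambda\,w(X)=O(w(Z))$.
\end{claim}
\begin{proof}
Color each region red or blue, uniformly and independently. A member of the family is \emph{good} if its body lies in red regions and at least $h$ of its feet lie in blue regions. By Claim~\ref{clm:distinct}, each member is good with probability at least $2^{-m-2}$.

The chords define a $K_h$-minor-free graph on the blue regions and the pieces of the red regions. Contract the body of each good member to a vertex. This vertex is adjacent to at least $h$ blue regions, so by Lemma~\ref{lem:sparse}(ii) at most $\sigma t$ members are good. Taking expectations, the family has at most $2^{m+2}\sigma t$ members. Therefore
\[
w(X)\le(m+1)\,2^{m+2}\sigma t\cdot\sqrt\eps L\le2^{O(\sqrt h)-\lambda/2}\,w(Z).
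\]
The claim follows because $\sqrt h<\lambda^{3/4}$.
\end{proof}

\paragraph{A small vertex cover for each scale.}
A piece that is active at $i$ is \emph{marked at $i$} if
\begin{enumerate}
\item it lies in $X$, or
\item it is not rich at $i$, or
\item a chord of scale $i$ joins it to a piece outside $X$ that is rich at $i$.
\end{enumerate}
Every chord of $F_i$ has an end in a piece marked at $i$: if one of its two pieces is unmarked, the other satisfies the third condition.

Let $a$ be a piece outside $X$. By maximality of the family, $a$ is not the body of a star, so it is active at fewer than $2h$ scales. It satisfies the second condition only at its $m$ smallest active scales. It satisfies the third condition at fewer than $m$ scales, since otherwise there would be a spider whose body avoids $X$. So $a$ is marked at fewer than $2m$ scales.

An $i$-cluster without a cut point lies inside one piece, which is active at $i$. Hence the $i$-clusters that contain a cut point or lie in a piece marked at $i$ form a vertex cover of $\Gamma_i$. Let $q_i$ be its size. Each $i$-cluster has length at least $r_i/2$, and $p\sum_ir_i\le p\sqrt\eps L\le w(Z)$. With Claim~\ref{clm:X}, we get
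\begin{align*}
\sum_ir_iN_i&\le w(Z)+4h\,w(Z)+2\lambda\,w(X)=O(h\,w(Z)),\\
\sum_ir_iq_i&\le w(Z)+4m\,w(Z)+2\lambda\,w(X)=O(\sqrt h\,w(Z)).
\end{align*}
By Lemma~\ref{lem:sparse}(i), $\sum_ir_i|F_i|=O(h^2+h^{3/2}\log h)\,w(Z)$. Together with (\ref{eq:sum}), this proves Lemma~\ref{lem:window}. \qed

\subsection{Shortening the skeleton}

\begin{lemma}\label{lem:drop}
Let $D=L/\sqrt\eps$ and $\delta=w(Y)-\tau(4D)$. Then $w(Z)=O(\delta/\eps)$.
\end{lemma}
\begin{proof}
\emph{Trimming.} Root $Y$ at any point. Let the \emph{core} $C$ consist of the root and all points that have a descendant at distance at least $D$. It is a closed subtree. Every $y\in Y$ is within distance $D$ of its nearest core point $y^\circ$. So $C$ is a $4D$-skeleton, and $w(Y\setminus C)\le\delta$.

Below each non-root leaf of $C$ hangs a path of length $D$ outside $C$, so there are at most $\delta/D$ such leaves. The degrees of the \emph{branch points} of $C$, those of degree at least 3, therefore sum to at most $3\delta/D$.

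\emph{Choosing chords.} Consider each chord in both orientations. For an oriented chord $e$, let $B_e$ be the closed ball in $C$ of radius $2w(e)\le 2D$ around $u_e^\circ$. These balls cover $Z\cap C$. A ball that contains a branch point lies within distance $4D$ of it, so such balls cover length at most $12\delta$.

Every other ball $B_e$ is a path of length at most $4w(e)$. Scan these balls by decreasing radius, and select each one that is disjoint from those already selected. Let $E$ be the set of selected oriented chords. A rejected ball meets a selected ball of at least the same radius, on the same unbranched path of $C$. Hence
\begin{equation}\label{eq:Z}
w(Z)\le13\delta+12\,w(E).
\end{equation}
For distinct $e,f\in E$, draw an arc from $e$ to $f$ if $v_e^\circ\in B_f$. All out-degrees are at most 1, so the underlying graph is 3-colorable. Let $E'$ be a color class with $w(E')\ge w(E)/3$. For distinct $e,f\in E'$, neither $u_e^\circ$ nor $v_e^\circ$ lies in $B_f$.

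\emph{Exchanging.} Put $s_e=\min\{2w(e),d_Y(u_e^\circ,v_e^\circ)\}$. Start with the tree $C$, and process the chords $e\in E'$ with $s_e>0$ in turn. Delete the interior of the initial segment of length $s_e$ of the current path from $u_e^\circ$ to $v_e^\circ$, and add an abstract link between these two points. Just before this step, $B_e$ is intact and has no branch point and no link attached. So the segment exists and lies in $B_e$, and the result is again a tree.

Now replace each link by a walk in $S$, consisting of $e$, the forest paths from its endpoints to $u_e$ and $v_e$, and the paths in $Y$ from there to $u_e^\circ$ and $v_e^\circ$. We obtain a connected subset of $S_{4D}$ of length at most $w(Y)-\sum_{e\in E'}(s_e-w(e)-2\rho)$. Every vertex is within distance $\rho+2D\le3D$ of this set. Breaking its cycles by deleting short open intervals gives a $4D$-skeleton. Thus
\[
\sum_{e\in E'}\bigl(s_e-w(e)-2\rho\bigr)\le\delta.
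\]

Recall that $2\rho\le\eps w(e)/4$. If $s_e=2w(e)$, the term for $e$ is at least $\eps w(e)/4$. Otherwise, by (\ref{eq:one}), it is at least
\[
\eps w(e)/4-d_Y(u_e,u_e^\circ)-d_Y(v_e,v_e^\circ).
\]
In this case the subtracted distances are lengths of paths of $Y\setminus C$ hanging from $B_e$. The balls are disjoint, so these distances sum to at most $2\delta$ over all such $e$. Hence $\eps\,w(E')/4\le3\delta$, and (\ref{eq:Z}) completes the proof.
\end{proof}

\subsection{Adding up the windows}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The edges of weight at most $W/n$ weigh at most $\sigma W$ in total. By (\ref{eq:greedy}), no edge of $S$ is heavier than $W$. So $\lceil2\ell\rceil$ windows cover the remaining edges of $S\setminus T$. Applying Lemma~\ref{lem:window} to each of them with $Y=T$ gives $w(S)=O(h^2\ell/\eps)\,W$.

For the other bound, partition $S\setminus T$ into the windows at $L_j=\eps^{-j/2}$, $j\in\mathbb Z$. As $\eps\le1/2$, we have $\eps L_j/8\ge L_{j-8}$ and $4L_j/\sqrt\eps\le L_{j+5}$. Combine Lemmas~\ref{lem:window} and~\ref{lem:drop} and take the infimum over $Y$. The window at $L_j$ then has weight
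\[
O(h^2/\eps^2)\cdot\bigl(\tau(L_{j-8})-\tau(L_{j+5})\bigr).
\]
These differences sum to at most $13W$, so $w(S)=O(h^2/\eps^2)\,W$.
\end{proof}

\section{Bounded treewidth graphs attain the bound}\label{sec:lower}

Call a weighted graph \emph{rigid} if, for every edge $e$, every detour for $e$ weighs more than $(1+\eps)w(e)$. A rigid graph has no $(1+\eps)$-spanner other than itself.

\subsection{Nested ladders}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
The statement is trivial for $n<4$. Otherwise put
\[
m=\min\{\lceil1/\eps\rceil,\lfloor n/2\rfloor\},\qquad s=\min\{m,\lfloor\log n/\log(2m)\rfloor\}.
\]
Let $Q$ be a path $x_0\cdots x_{2m-1}$ of unit edges, together with \emph{rungs} $x_ix_{i+m}$ of weight $m-1$ for $0\le i<m$. Its \emph{terminals} $x_0$ and $x_{2m-1}$ are at distance $2m-2$. A detour for a path edge weighs at least 2. A detour for a rung weighs at least $m>(1+\eps)(m-1)$.

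Let $G_0$ be a unit edge. To form $G_i$, scale $Q$ by $(2m-2)^{i-1}$ and replace each path edge by a copy of $G_{i-1}$, attached at its terminals. By induction, the terminals of $G_i$ are at distance $(2m-2)^i$, and no edge is heavier than this. The graph $G_i$ is also rigid. Detours for the new rungs project to detours in $Q$. A simple detour for an edge of a copy either stays in that copy, or contains a path of weight at least $2(2m-2)^{i-1}$ between the terminals of the copy.

The bags $\{x_0,x_m,x_i,x_{i+1},x_{i+m}\}$ and $\{x_0,x_m,x_{i+1},x_{i+m},x_{i+m+1}\}$, for $0\le i\le m-2$, form a path decomposition of $Q$ whose last bag contains both terminals. Hence $G_s$ has treewidth at most 4.

The graph $G_s$ has a spanning path of $(2m-1)^s<n$ unit edges. The rungs created in step $i\le s\le m$ weigh, over all copies,
\[
(2m-1)^s\cdot\frac{m(m-1)}{2m-1}\Bigl(1-\frac1{2m-1}\Bigr)^{i-1}\ge(2m-1)^s\cdot\frac m6.
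\]
So the lightness is at least $sm/6=\Omega(\eps^{-1}\min\{\ell,1/\eps\})$.
\end{proof}

\subsection{A pattern of chords}

For part (b) we again add chords to a path, and we gain two factors of $k=\Theta(h)$. Each \emph{source} gets $k$ chords, and up to $k$ scales overlap. To keep the treewidth small, the other endpoints, called \emph{hubs}, are packed into an $O(1/k)$ fraction of the path, which nearby scales avoid. The following pattern packs them while letting each chord be almost as long as the part of the path that it spans.

Fix $k\ge3$. For a tuple $e=(z,p,q,a,c)$ of nonnegative integers with $p,q,c<k$ and $a<k^2$, define
\begin{align*}
\xi(e)&=zk^4+pk^3+qk^2+a,\\
\zeta(e)&=2zk^3+qk^2+pk+c,\\
g(e)&=2k^3-k^2-2pk^2-a+c.
\end{align*}
These will give the position of the source, the position of the hub, and the length that the chord saves. Note that $p$ and $q$ trade places between $\xi$ and $\zeta$, and that $1\le g(e)\le2k^3$. Write $x_+=\max\{x,0\}$.

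\begin{lemma}\label{lem:pattern}
For distinct tuples $e,e'$, let $\beta=(\xi(e)-\xi(e'))_++(\zeta(e')-\zeta(e))_+$. Then $g(e')-g(e)+1\le2\beta$.
\end{lemma}
\begin{proof}
The left side is $\Delta=2k^2(p-p')+(a-a')+(c'-c)+1$. If $z'>z$, then $\beta>k^3$ and $\Delta\le2k^3$. So assume $z'\le z$.

If $p'>p$, then $\Delta\le0$. If $p'<p$, then
\[
\beta\ge(z-z')(k^4-2k^3)+(p-p')(k^3-k)+(a-a')+(c'-c)\ge\Delta,
\]
because $k^3-k\ge2k^2+1$.

Finally let $p'=p$. If $(z',q')$ precedes $(z,q)$ lexicographically, then $\beta\ge k^2+a-a'\ge\Delta$. If $z'=z$ and $q'>q$, then $\beta\ge k^2+c'-c\ge\Delta$. If $(z',q')=(z,q)$, then $\beta=(a-a')_++(c'-c)_+$. In this case $\Delta\le\beta+1$, and $\Delta\le0$ when $\beta=0$.
\end{proof}

\subsection{Overlaying the scales}

Fix integers $j,M,s$ such that
\begin{equation}\label{eq:param}
2\le j\le k,\qquad 8k^4\mid M,\qquad U:=M^j<1/\eps,\qquad 1\le s\le U/(6k^3).
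\end{equation}
Start with a path of unit edges on the vertices $0,\dots,N-1$, where $N=M^{s+j-1}$. A \emph{$t$-interval} is the set of vertices in $[uM^t,(u+1)M^t)$, for an integer $u$. \emph{Digit $t$} of a vertex is its coefficient of $M^t$ in base $M$. A digit is \emph{high} if it is at least $M-M/(4k)$.

The \emph{scales} are $i=0,\dots,s-1$. A \emph{segment of scale $i$} is an $(i+j)$-interval in which none of the digits $i+j,\dots,i+2j-2$ is high. Its \emph{source zone} is its first eighth. Its \emph{hub zone} is its last $1/(4k)$ fraction, where digit $i+j-1$ is high. By definition:
\begin{quote}
(P) If $0<i'-i<j$, every segment of scale $i$ is disjoint from every hub zone of scale $i'$.
\end{quote}

Put $\alpha_i=(1-3k^3/U)^i$, so $\alpha_i\ge1/2$ for $i\le s$. Consider a segment of scale $i$ whose source and hub zones start at $x_0$ and $y_0$. For each tuple $e$ with $z<U/(8k^4)$, the vertex $x=x_0+M^i\xi(e)$ is in the source zone and $y=y_0+M^i\zeta(e)$ is in the hub zone. If none of the digits $i,\dots,i+j-2$ of $x$ is high, add a \emph{chord} $xy$ of scale $i$ and weight
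\[
w(xy)=\alpha_i\bigl(y-x-M^ig(e)\bigr).
\]
Call the resulting graph $G^*$. It satisfies:
\begin{quote}
(Q) Neither endpoint of a chord of scale $i$ lies in a hub zone of a scale $i'<i$.
\end{quote}
For $i'\le i-j$, this holds because both endpoints are multiples of $M^i$. For larger $i'$, it holds for $x$ by the condition on its digits, and for $y$ by (P).

\begin{lemma}\label{lem:rigid}
$G^*$ is rigid and has lightness at least $skU/48$.
\end{lemma}
\begin{proof}
A chord $xy$ of scale $i$ has $\frac{19}{24}M^iU\le y-x\le M^iU$. Since $g\le2k^3\le U/12$, we get
\begin{equation}\label{eq:weights}
\tfrac23\alpha_iM^iU\le w(xy)\le\alpha_iM^iU\qquad\text{and}\qquad w(xy)\ge\alpha_{i+1}(y-x).
\end{equation}
So a walk from $u$ to $v$ with no chord of scale $i$ or more weighs at least $\alpha_i|u-v|$.

A detour for a unit edge contains a chord, so it weighs more than 2. Now let $P$ be a simple detour for a chord $xy$ of scale $i$ with tuple $e$, directed from $x$ to $y$. Suppose that $P$ has a chord of larger scale, or two chords of scale $i$. Then $w(P)\ge\frac43w(xy)$ by (\ref{eq:weights}), which suffices as $\eps<1/3$.

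Otherwise $P$ stays in the segment of $xy$. If it crosses a chord of scale $i$ from hub to source, then again $w(P)\ge\frac43w(xy)$, since it must first reach the hub zone. If it has no chord of scale $i$, then $w(P)\ge\alpha_i(y-x)\ge w(xy)+\alpha_iM^i$. If it crosses one chord $x'y'$ of scale $i$, with tuple $e'$, from source to hub, then Lemma~\ref{lem:pattern} gives
\begin{align*}
w(P)&\ge\alpha_i|x-x'|+w(x'y')+\alpha_i|y'-y|\\
&=\alpha_i\bigl(y-x+2M^i\beta-M^ig(e')\bigr)\ \ge\ w(xy)+\alpha_iM^i.
\end{align*}
As $\alpha_iM^i\ge w(xy)/U>\eps\,w(xy)$, the graph is rigid.

A multiple of $M^i$ is a source of scale $i$ if its digit $i+j-1$ is less than $M/8$ and $2j-2$ other specified digits are not high. This holds for at least a fraction $\frac18(1-\frac{2j}{4k})\ge\frac1{16}$ of the $N/M^i$ multiples. Each source has $k$ chords of weight at least $M^iU/3$. So each scale weighs at least $NkU/48$, while the spanning path weighs less than $N$.
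\end{proof}

\subsection{Bounding the treewidth}

\begin{lemma}\label{lem:tw}
$G^*$ has treewidth at most $7k+1$.
\end{lemma}
\begin{proof}
For a vertex set $A$, let $\partial A$ be the set of vertices of $A$ with a neighbor outside $A$. Suppose we build $V(G^*)$ from singletons by repeatedly merging two disjoint sets $A,B$, and give each merge the bag $\partial A\cup\partial B$. This is a tree decomposition. Each edge lies in the bag of the merge that unites its endpoints, and each vertex appears on an initial part of its path to the root. We describe merges whose bags have size at most $7k+2$.

\emph{Cells.} Let $i<t<i+j$, and let $I$ be a $t$-interval in a source zone of scale $i$. View intervals as half-open real intervals. The increasing affine map from this source zone onto the hub zone of its segment has slope $2/k$. Let $I^{(i)}$ be the image of $I$. Since $k^4\mid M$, this image is a union of $i$-intervals, and it contains the hubs of all chords of scale $i$ with source in $I$. If $I$ is in no source zone of scale $i$, put $I^{(i)}=\emptyset$.

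For a $t$-interval $I$, let $V_t(I)$ be the union of the images $I^{(i)}$ with $t-j<i<t$, together with $I$ itself unless $I$ lies in a hub zone of one of these scales. By (P), the hub zones of these scales are disjoint. So the nonempty sets $V_t(I)$, the \emph{$t$-cells}, partition the vertices. Each is a union of at most $j$ intervals. The 0-cells are the singletons, and the only $(s+j-1)$-cell is $V(G^*)$.

\emph{The cells are nested.} Let $t\ge1$ and $V_t(I)\ne\emptyset$. By (P), $I$ is not in a hub zone of scale $t-1$. We claim that $V_t(I)$ is the union of the following \emph{children}:
\begin{itemize}
\item the sets $V_{t-1}(J)$, for the $(t-1)$-intervals $J\subseteq I$;
\item the $(t-1)$-intervals in $I^{(t-1)}$, each of which is a $(t-1)$-cell by (P).
\end{itemize}
For $t-j<i<t-1$, the images $J^{(i)}$ tile $I^{(i)}$. If $I$ lies in a hub zone of such a scale, then neither $I$ nor any $J$ is included, and by (P) $I$ is not a segment of scale $t-j$. Otherwise $I\subseteq V_t(I)$. Then each $J$ is included in $V_{t-1}(J)$, unless $I$ is a segment of scale $t-j$ and $J$ is in its hub zone. That zone is tiled by the images $J^{(t-j)}$. This proves the claim.

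\emph{Chords.} By (Q), a chord of scale $i$ has both endpoints in one $(i+1)$-cell, and hence in one $t$-cell for every $t>i$. Also by (Q), for $t\le i$, an endpoint that lies in $V_t(I)$ must be the first vertex of $I$, and then $I\subseteq V_t(I)$. So the boundary of a cell consists of end vertices of its intervals, and has size at most $2j\le2k$.

\emph{Merging the children.} We build $V_t(I)$ by adding its children one at a time. If $I^{(t-1)}=\emptyset$, add the sets $V_{t-1}(J)$ in the left-to-right order of $J$. Otherwise $\xi$ indexes the intervals $J\subseteq I$ by $(z,p,q,a)$. Likewise $\zeta$ indexes the $(t-1)$-intervals of $I^{(t-1)}$ by $(z,q,p,c)$, with $k^3$ unused intervals following each value of $z$. Go through the triples $(z,p,q)$ in lexicographic order. For each triple, add its $k$ hub intervals and then its $k^2$ sets $V_{t-1}(J)$, both from left to right. On finishing a value of $z$, add its unused intervals from left to right.

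At any moment, the set $A$ built so far consists of:
\begin{itemize}
\item an initial part of $I$, and an initial part of its hub zone if $I$ is a segment;
\item an initial part of each of the $j-2$ images $I^{(i)}$ with $t-j<i<t-1$;
\item at most $k+1$ intervals in $I^{(t-1)}$, one for the finished values of $z$ and one for each $q$.
\end{itemize}
This is at most $j+k+1$ intervals. Chords of scale less than $t-1$ stay inside a child. Chords of scale at least $t$ meet $A$ only at the first vertex of $I$. Chords of scale $t-1$ leave $A$ only from the $k$ hubs of the current triple. Hence $|\partial A|\le2(j+k+1)+k\le5k+2$, and every bag has size at most $7k+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
For $h<24$ the statement follows from part (a). Otherwise put
\[
k=\lfloor h/8\rfloor,\qquad j=\min\{k,\lfloor\lambda/(5\log h)\rfloor\}.
\]
Then $j\ge2$ and $\eps^{-1/j}\ge h^5\ge16k^5$. Let $M$ be the largest multiple of $8k^4$ that is less than $\eps^{-1/j}$. Then
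\[
\frac1\eps>U=M^j\ge\frac1\eps\Bigl(1-\frac1{2k}\Bigr)^j\ge\frac1{2\eps}.
\]
With $s=\min\{\lfloor j(\ell-1)\rfloor,\lfloor U/(6k^3)\rfloor\}$, the conditions (\ref{eq:param}) hold and $N\le M^{j\ell}\le n$. By Lemma~\ref{lem:tw}, the treewidth of $G^*$ is at most $7k+1\le h-2$. By Lemma~\ref{lem:rigid}, its only spanner has lightness
\[
\Omega\Bigl(\frac h\eps\min\Bigl\{j\ell,\frac1{h^3\eps}\Bigr\}\Bigr).
\]
Since $j\ell=\Omega(\min\{h\ell,\log n/\log h\})$, this is the stated bound.
\end{proof}

If $\eps\le h^{-h}$ and $\ell\le1/(h^4\eps)$, the minimum in Theorem~\ref{thm:lower}(b) equals $h^2\ell$. Corollary~\ref{cor} follows, with part (a) covering $h<10$.

\subsection{Toward the dependence on $h$ in every range}

Outside the range in the second part of Corollary~\ref{cor}, we have not determined the exact dependence on $h$. For $h^{-h}<\eps\le h^{-10}$ and $2\le\ell\le1/(h^4\eps)$, Theorem~\ref{thm:lower}(b) is within a factor $O(\log^{3/2}h)$ of the Grigni--Sissokho bound. For $\ell>1/(h^4\eps)$ our construction stops gaining weight, because each scale shrinks the factor $\alpha_i$ by a fraction $\Theta(h^3\eps)$. We leave open how the dependence on $h$ changes between that point and the range in which the lightness no longer depends on $n$.

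\appendix
\section{Deferred proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
(i) At most $\sigma q$ edges lie inside $Q$. The other edges form a bipartite graph. Apply the Norin--Postle bound to it, and use $\sqrt{Nq\log h}\le N+q\log h$.

(ii) This is a standard contraction argument. Process the vertices in question one at a time. The current graph has no $K_h$, so the next vertex has two nonadjacent neighbors in $Q$. Contract it into one of them. Each step adds an edge inside $Q$, and at the end $Q$ spans at most $\sigma q$ edges.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tree}]
(i) Take a maximal set of centers in $A$ at pairwise distance at least $r$. Assign each point to its nearest center, breaking ties by a fixed order of the centers. Each part contains the path from its center to any of its points, and has radius at most $r$. If there is one center, the only part is $A$. Otherwise each part contains a half-open path of length $r/2$ leading from its center toward another center.

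(ii) We may pass to the closure of $A$, and we root it anywhere. While the length exceeds $r$, take a deepest point whose descendants have total length at least $r$. Each component below this point has length at most $r$. Delete the point, set these components aside, and continue with the closure of what remains. Each step removes length at least $r$.
\end{proof}

\end{document}
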